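\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\I}{{\rm I}}
\newcommand{\rmt}{{\rm t}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\BDC}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\BDChol}{\mathbf{D}^{\mathrm{b}}_{\mathrm{hol}}}
\newcommand{\BDCrh}{\mathbf{D}^{\mathrm{b}}_{\mathrm{rh}}}
\newcommand{\RRc}{\RR\text{-}c}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rHom}{\bfR\mathrm{Hom}}
\newcommand{\rhom}{\bfR\mathcal{H}om}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Char}{\mathrm{Char}}
\renewcommand{\SS}{\mathrm{SS}}
\newcommand{\simto}{\overset{\sim}{\longrightarrow}}
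\newcommand{\indlim}{\mathop{\text{``}{\varinjlim}\text{''}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{{\Large A Short Proof of the Regularity Criteria for Ind-Sheaves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Kashiwara--Schapira regularity conjecture for holonomic complexes in any dimension, a recent theorem of Ito and Sakamoto.
For all sheaves with micro-support in a fixed subanalytic isotropic set, the local cohomology at a point is the compactly supported cohomology of one and the same ball.
It therefore commutes with filtrant inductive limits.
Applied to tempered solutions, this gives the transpose of the classical regularity condition that formal and convergent solutions agree.
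Replacing the point by a compact subanalytic set, we also recover the criterion of Ito and Sakamoto for an ind-sheaf to be an $\RR$-constructible sheaf.
\end{abstract}

\section{Introduction}
We fix a field $\Bbbk$ and a real analytic manifold $X$.
Whenever $\D$-modules occur, $X$ is a complex manifold and $\Bbbk=\CC$.

The category $\I\Bbbk_X$ of ind-sheaves was constructed by M.\:Kashiwara and P.\:Schapira in \cite{KS01}.
Sheaves embed in it by a functor $\iota_X$, whose left adjoint is written $\alpha_X$.
Each $F\in\BDC(\I\Bbbk_X)$ thus comes with a unit morphism
$$u_F\colon F\to\iota_X\alpha_XF.$$
The basic example is the complex $\Sol^\rmt_X(\M)$ of tempered holomorphic solutions of a coherent $\D_X$-module $\M$.
The functor $\alpha_X$ sends it to the usual solution complex $\Sol_X(\M)$.
In \cite{KS03}, the same authors defined a microlocal notion of regularity for ind-sheaves (see Definition \ref{regularity}) and predicted that it detects regular singularities.

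\begin{conjecture}[{\cite[Conj.\:6.4]{KS03}}]
A holonomic $\D_X$-module $\M$ is regular holonomic exactly when $\Sol^\rmt_X(\M)$ is regular.
\end{conjecture}

The regularity of $\Sol^\rmt_X(\M)$ for regular holonomic $\M$ was already known from \cite{KS01, KS03}.
A.\:R.\:Martins \cite{Mar07} obtained the converse on curves from the asymptotics of solutions in sectors.
Y.\:Ito and R.\:Sakamoto \cite{IS26} then settled the general case by proving the two theorems below.
Our purpose is to give simpler proofs of both.
We write $\BDChol(\D_X)$ (resp.~$\BDCrh(\D_X)$) for the category of bounded complexes with holonomic (resp.~regular holonomic) cohomology, and $\Char(\M)$ for the characteristic variety.

\begin{maintheorem}[{\cite[Thm.\:1]{IS26}}]\label{mainA}
For $\M\in\BDChol(\D_X)$, these four conditions are equivalent:
\begin{itemize}
\item[\rm (i)] $\M$ belongs to $\BDCrh(\D_X)$;
\item[\rm (ii)] $\Sol^\rmt_X(\M)$ is regular;
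\item[\rm (iii)] $\Sol^\rmt_X(\M)$ is regular along $\Char(\M)$ at every point of the zero section;
\item[\rm (iv)] the unit $\Sol^\rmt_X(\M)\to\iota_X\Sol_X(\M)$ is invertible.
\end{itemize}
\end{maintheorem}

\begin{maintheorem}[{\cite[Thm.\:2]{IS26}}]\label{mainB}
Let $U_0\subset X$ be open, let $x\in U_0$, and let $\Lambda$ be a closed conic subanalytic isotropic subset of $T^\ast U_0$.
Let $F\in\BDC(\I\Bbbk_X)$ be regular along $\Lambda$ at $(x;0)$.
Assume that $F|_{U_0}\in\BDC_{\I\RRc}(\I\Bbbk_{U_0})$ and that $H^q(\alpha_XF)_y$ is finite-dimensional for all $y\in U_0$ and $q\in\ZZ$.
Then, on some open neighborhood of $x$ in $U_0$, the morphism $u_F$ is an isomorphism and $\alpha_XF$ is $\RR$-constructible with micro-support in $\Lambda$.
\end{maintheorem}

In \cite{IS26}, a $\mu$-stratification and a finite triangulation are used to show that an ind-sheaf regular along $\Lambda$ vanishes when its stalks vanish as ind-vector spaces.
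It follows that $\alpha_X$ detects the vanishing of such objects in $\BDC_{\I\RRc}(\I\Bbbk_X)$.
Since regularity passes to mapping cones, this applies to the cone of $u_F$ and gives Theorem \ref{mainB}.
Theorem \ref{mainA} is deduced from it by the Riemann--Hilbert correspondence and an adjunction argument.

We go directly from (iii) to (i) and use none of these steps.
Under (iii), $\Sol^\rmt_X(\M)$ is near $x$ an ind-limit of complexes of sheaves $F_i$ with micro-support in $\Char(\M)$.
The microlocal Morse lemma gives a single ball $W$ around $x$ such that
$$H^q_{\{x\}}(\Sol^\rmt_X(\M))
\simeq\varinjlim_i H^q_c(W;F_i)
\simeq H^q_c(W;\Sol_X(\M))
\simeq H^q_{\{x\}}(\Sol_X(\M)).$$
The transpose of this isomorphism says that the formal and convergent solutions of the dual of $\M$ agree at $x$.
Agreement at every point is the characterization of regular singularities due to Kashiwara and Kawai \cite{KK81}, and it is the definition of a regular holonomic complex in \cite{Bjo93}.
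We quote this characterization, which involves neither ind-sheaves nor micro-supports, where \cite{IS26} quotes the Riemann--Hilbert correspondence.
As in \cite{IS26}, the known implication (i) $\Rightarrow$ (iv) is taken from \cite{KS01}.
The same computation with compact subanalytic sets in place of $\{x\}$ proves Theorem \ref{mainB}.

The Morse argument itself is classical \cite[Prop.\:8.3.12, Lem.\:8.4.7]{KS90}; what matters here is that the ball does not depend on the sheaf.
Related uniformity for a fixed isotropic set appears in the compactness results of \cite[\S\:4]{GPS24}.

Section \ref{sec2} lists the facts on ind-sheaves that we need, and Section \ref{sec3} carries out the above computation.
Sections \ref{sec4} and \ref{sec5}, which are independent of each other, derive Theorems \ref{mainA} and \ref{mainB}.

\section*{Use of AI}
The proofs and the text of this paper were produced by an AI system.

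\section{Preliminaries on Ind-Sheaves}\label{sec2}
Our notation follows \cite{KS90, KS01, KS03}.
Thus $\I\Bbbk_X={\rm Ind}(\Mod^c(\Bbbk_X))$, where $\Mod^c(\Bbbk_X)$ consists of the sheaves with compact support.
The functor $\iota_X$ is fully faithful on bounded derived categories and will often be omitted.
The functor $\alpha_X$ is exact and turns $\indlim$ into $\varinjlim$.
For $F\in\BDC(\I\Bbbk_X)$, let $J(F)$ be the functor $\Hom_{\BDC(\I\Bbbk_X)}(\cdot,F)$ on $\BDC(\Mod^c(\Bbbk_X))$.
For a compact set $Z\subset X$, put
$$H^q_Z(F):=\Hom_{\BDC(\I\Bbbk_X)}(\Bbbk_Z,F[q])=J(F)(\Bbbk_Z[-q]).$$
This group depends only on $F$ near $Z$.
For a complex of sheaves, it is the usual cohomology with support in $Z$.

\begin{definition}[{\cite[Def.\:4.9]{KS03}}]\label{regularity}
Let $\Lambda\subset T^\ast X$ be locally closed and conic, and let $p\in T^\ast_xX$.
An object $F\in\BDC(\I\Bbbk_X)$ is \emph{regular along $\Lambda$ at $p$} if one can find an object $F'$ isomorphic to $F$ near $x$, an open set $U\ni p$ in which $\Lambda\cap U$ is closed, and a small filtrant inductive system $(F_i)_{i\in I}$ in some $\bfD^{[a,b]}(\Bbbk_X)$, with
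$$J(F')\simeq\indlim_{i}J(F_i),\qquad \SS(F_i)\cap U\subset\Lambda\quad(i\in I).$$
It is \emph{regular} if it is regular along $\SS(F)$ at every point of $\SS(F)$.
\end{definition}

The micro-support of ind-sheaves extends that of sheaves, meets the zero section in the support, and satisfies the triangle inequality \cite[Prop.\:4.3]{KS03}.
Moreover, an isomorphism $J(F)\simeq\indlim_iJ(F_i)$ with $F_i\in\bfD^{[a,b]}(\Bbbk_X)$ has the following consequences:
\begin{itemize}
\item[(a)] $J(F\otimes\Bbbk_N)\simeq\indlim_iJ(F_i\otimes\Bbbk_N)$ for open $N\subset X$ \cite[Prop.\:3.9]{KS03};
\item[(b)] $H^qF\simeq\indlim_iH^qF_i$ for all $q$ \cite[Thm.\:3.2 (iii)]{KS03};
\item[(c)] $\SS(\alpha_XF)\subset\SS(F)\subset\overline{\bigcup_i\SS(F_i)}$ \cite[Prop.\:4.3 (iii), Eq.\:(4.1)]{KS03}.
\end{itemize}

We use the microlocal Morse lemma only for ordinary sheaves, in the following form.

\begin{lemma}[{\cite[Cor.\:5.4.19]{KS90}}]\label{morse}
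Let $\psi\colon W\to\RR$ be a proper $\mathcal{C}^1$-function on a manifold, let $G\in\BDC(\Bbbk_W)$, and let $s<t$.
If $(y;-d\psi(y))\notin\SS(G)$ whenever $s<\psi(y)\leq t$, then
$$\bfR\Gamma_{\{\psi\leq s\}}(W;G)\simto\bfR\Gamma_{\{\psi\leq t\}}(W;G).$$
\end{lemma}

\section{Key Result of Theorems \ref{mainA} and \ref{mainB}}\label{sec3}
Both theorems come from the next proposition.
Theorem \ref{mainA} needs only the case $Z=\{x\}$.
In this section, $U_0$ is an open neighborhood of $x\in X$, and $\Lambda$ is a closed conic subanalytic isotropic subset of $T^\ast U_0$.

\begin{proposition}\label{keyprop}
Let $F\in\BDC(\I\Bbbk_X)$ be regular along $\Lambda$ at $(x;0)$.
Then $x$ has an open neighborhood $N\subset U_0$ such that $\SS(\alpha_XF)\cap T^\ast N\subset\Lambda$ and $u_F$ induces isomorphisms
$$H^q_Z(F)\simto H^q_Z(\alpha_XF)$$
for all compact subanalytic sets $Z\subset N$ and all $q\in\ZZ$.
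\end{proposition}

Its proof rests on one lemma about ordinary sheaves.

\begin{lemma}\label{lem-ball}
Let $N\subset U_0$ be the domain of a chart and $Z\subset N$ a compact subanalytic set.
There is an open set $W$ with $Z\subset W\subset N$ such that the natural map
$$H^q_Z(G)\to H^q_c(W;G)$$
is bijective for every $q$ and every $G\in\BDC(\Bbbk_X)$ with $\SS(G)\cap T^\ast N\subset\Lambda$.
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition \ref{keyprop}]
Take $F'$, $U$ and $(F_i)_{i\in I}$ as in Definition \ref{regularity}.
Choose a relatively compact chart $N\subset U_0$ around $x$ such that $F|_N\simeq F'|_N$ and $(y;0)\in U$ for all $y\in N$.
Every covector over $N$ has a positive multiple in $U$.
Conicity therefore gives
$$\SS(F_i)\cap T^\ast N\subset\Lambda\quad(i\in I),$$
as was observed in \cite[Lem.\:2.2]{IS26}.

The assertions concern only $F|_N$.
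By (a), we may thus replace $F$ by $F'\otimes\Bbbk_N$ and $F_i$ by $F_i\otimes\Bbbk_N$.
Now $J(F)\simeq\indlim_iJ(F_i)$ and the $F_i$ have compact support, so this isomorphism comes from compatible morphisms $F_i\to F$.
Composing with $u_F$, we get compatible morphisms $F_i\to G:=\alpha_XF$.
By (b) and (c),
\begin{equation}\label{eq-lim}
\varinjlim_iH^rF_i\simto H^rG\quad(r\in\ZZ),\qquad \SS(G)\cap T^\ast N\subset\Lambda.
\end{equation}

Given $Z$, take $W$ from Lemma \ref{lem-ball} and consider the commutative square
$$
\begin{CD}
\varinjlim_iH^q_Z(F_i) @>>> H^q_Z(G)\\
@VVV @VVV\\
\varinjlim_iH^q_c(W;F_i) @>>> H^q_c(W;G).
\end{CD}
$$
The vertical arrows are bijective by the lemma.
Compactly supported cohomology commutes with filtrant inductive limits of sheaves \cite[Ch.\:II, \S\:4.12]{God58}, so \eqref{eq-lim} gives
$$\varinjlim_iH^p_c(W;H^rF_i)\simto H^p_c(W;H^rG)\quad(p,r\in\ZZ).$$
Since the $F_i$ and $G$ all lie in $\bfD^{[a,b]}(\Bbbk_X)$, the hypercohomology spectral sequences show that the bottom arrow is bijective.
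Hence so is the top arrow.
By the definition of $J$, this arrow is the map $H^q_Z(F)\to H^q_Z(\alpha_XF)$ induced by $u_F$.
\end{proof}

It remains to construct $W$.

\begin{proof}[Proof of Lemma \ref{lem-ball}]
Regard $N$ as an open subset of $\RR^m$.
Choose a $\mathcal{C}^1$-function $\varphi\geq0$ on $N$ with zero set $Z$ such that the graph of $d\varphi$ is subanalytic.
For $Z=\{x\}$, take $\varphi(y)=|y-x|^2$.
In general, a compact subanalytic subset of $\RR^m$ is the zero set of a globally subanalytic $\mathcal{C}^1$-function \cite[Thm.\:C.11]{DM96}, and we take the square of that function.

Consider the subanalytic set
$$S:=\{(y;\xi)\in\Lambda\mid y\in N\setminus Z,\ \xi=-d\varphi(y)\}.$$
Suppose that its closure has a point over $Z$.
The curve selection lemma gives an analytic curve $(y(t);\xi(t))$ with $y(0)\in Z$ which lies in $S$ for $t>0$.
As $\Lambda$ is isotropic, the canonical $1$-form vanishes along this curve, so
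$$\frac{d}{dt}\varphi(y(t))=-\langle\xi(t),y'(t)\rangle=0.$$
Then $\varphi(y(t))=0$ for $t>0$, contrary to $y(t)\notin Z$.
Since $d\varphi$ is continuous, it follows that $Z$ has a compact neighborhood $K\subset N$ with
$$(y;-d\varphi(y))\notin\Lambda\quad(y\in K\setminus Z).$$

Take $\varepsilon>0$ such that $\varphi>\varepsilon$ on $\partial K$, and set
$$W:=\{y\in K\mid\varphi(y)<\varepsilon\},\qquad \psi:=\frac{\varphi}{\varepsilon-\varphi}\colon W\to\RR.$$
The set $W$ is open, $\psi$ is proper, $\{\psi\leq0\}=Z$, and $d\psi$ is a positive multiple of $d\varphi$.
For any $G$ as in the statement, Lemma \ref{morse} therefore gives
$$H^q_Z(G)\simto H^q_{\{\psi\leq t\}}(W;G)\quad(t>0).$$
The sets $\{\psi\leq t\}$ are cofinal among the compact subsets of $W$, so the inductive limit of the right-hand side is $H^q_c(W;G)$.
\end{proof}

\section{Proof of Theorem \ref{mainA}}\label{sec4}
Let $X$ be a complex manifold of dimension $n$ and let $\M\in\BDChol(\D_X)$, with dual complex $\DD\M$.
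We write $\D_x$, $\SO_x$ and $\Omega_x$ for the germs at $x$ of differential operators, holomorphic functions and holomorphic $n$-forms.
A hat denotes formal completion.
We use the following classical results.

\begin{itemize}
\item[(D1)]
The complex $\Sol_X(\M)$ is $\CC$-constructible, and $\Char(\M)$ is closed, conic, subanalytic and isotropic \cite[Ch.\:XI]{KS90}.
One has $\SS(\Sol^\rmt_X(\M))\subset\Char(\M)$ by \cite[Thm.\:6.1]{KS03} and the triangle inequality.

\item[(D2)]
If $\M\in\BDCrh(\D_X)$, then $\Sol^\rmt_X(\M)\simto\iota_X\Sol_X(\M)$ \cite[Lem.\:7.4.11]{KS01}.

\item[(D3)]
The category $\BDCrh(\D_X)$ is stable under $\DD$, and $\M$ belongs to it if and only if
\begin{equation}\label{eq-formal}
\rHom_{\D_x}(\M_x,\SO_x)\simto\rHom_{\D_x}(\M_x,\widehat{\SO}_x)
\end{equation}
for every $x\in X$.
See \cite[Ch.\:VI]{KK81} for modules and \cite[Ch.\:V]{Bjo93} for complexes.
\end{itemize}

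The link between \eqref{eq-formal} and Proposition \ref{keyprop} is the standard residue duality between power series and local cohomology.

\begin{lemma}\label{lem-dual}
If $H^q_{\{x\}}(\Sol^\rmt_X(\M))\to H^q_{\{x\}}(\Sol_X(\M))$ is bijective for all $q$, then $\DD\M$ satisfies \eqref{eq-formal} at $x$.
\end{lemma}

\begin{proof}
The complex $\rhom(\CC_{\{x\}},\SO^\rmt_X)$ is the algebraic local cohomology $\bfR\Gamma_{[x]}\SO_X$ (see \cite[\S\:2]{KS03} and \cite[\S\:5]{KS96}).
Both it and $\bfR\Gamma_{\{x\}}\SO_X$ are concentrated in degree $n$.
In coordinates $z$ centered at $x$, the module $B^\infty:=H^n_{\{x\}}(\SO_X)$ is the Fr\'echet space of series
$$\sum_{\nu\in\ZZ_{\geq0}^n}c_\nu\, z_1^{-\nu_1-1}\cdots z_n^{-\nu_n-1},\qquad \lim_{|\nu|\to\infty}|c_\nu|^{1/|\nu|}=0,$$
and $B:=H^n_{[x]}(\SO_X)$ is the submodule of finite sums.
The residue pairs such a series with $\sum_\nu a_\nu z^\nu dz$ to give $\sum_\nu a_\nu c_\nu$.
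This pairing identifies $\Omega_x$ with the continuous dual of $B^\infty$ and $\widehat{\Omega}_x$ with the algebraic dual of $B$.
It satisfies $\langle\omega P,f\rangle=\langle\omega,Pf\rangle$ for $P\in\D_x$.

Represent $\M_x$ by a bounded above complex $L$ of free $\D_x$-modules of finite rank.
The hypothesis says that
$$\Hom_{\D_x}(L,B)\to\Hom_{\D_x}(L,B^\infty)$$
is a quasi-isomorphism.
On the left, taking the algebraic dual commutes with cohomology.
On the right is a complex of Fr\'echet spaces whose cohomology groups $H^{q+n}_{\{x\}}(\Sol_X(\M))$ are finite-dimensional by (D1).
Its differentials therefore have closed range, and taking the continuous dual commutes with cohomology \cite{Ser55}.
Hence the transposed map
$$\Omega_x\otimes_{\D_x}L\to\widehat{\Omega}_x\otimes_{\D_x}L$$
is a quasi-isomorphism.
Finally, the definition of $\DD$ gives
$$(\Omega_x\otimes_{\SO_x}E)\otimes_{\D_x}L\simeq\rHom_{\D_x}((\DD\M)_x,E)[n],$$
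functorially in the left $\D_x$-module $E$.
We conclude by taking $E=\SO_x$ and $E=\widehat{\SO}_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Put $F:=\Sol^\rmt_X(\M)$.
The implication (i) $\Rightarrow$ (iv) is (D2).
For (iv) $\Rightarrow$ (ii), use the constant system $F_i=\Sol_X(\M)$ in Definition \ref{regularity}.

(ii) $\Rightarrow$ (iii).
If $(x;0)\in\SS(F)$, the claim follows from $\SS(F)\subset\Char(\M)$.
Otherwise $F$ vanishes near $x$, and the zero system will do.

(iii) $\Rightarrow$ (i).
For each $x\in X$, apply Proposition \ref{keyprop} with $U_0=X$, $\Lambda=\Char(\M)$ and $Z=\{x\}$.
By Lemma \ref{lem-dual}, $\DD\M$ satisfies \eqref{eq-formal} at every point.
By (D3), $\DD\M$ lies in $\BDCrh(\D_X)$, and so does $\M\simeq\DD\DD\M$.
\end{proof}

\section{Proof of Theorem \ref{mainB}}\label{sec5}
We return to a real analytic manifold and an arbitrary field.
Let $\I_{\RRc}\Bbbk_X$ be the category of ind-objects of compactly supported $\RR$-constructible sheaves.
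The complexes with cohomology in it form a triangulated subcategory $\BDC_{\I\RRc}(\I\Bbbk_X)$, which contains the $\RR$-constructible complexes.
Moreover, $\I_{\RRc}\Bbbk_X$ is equivalent to the category of sheaves on the subanalytic site, an object $E$ having sections $\Hom(\Bbbk_V,E)$ on a relatively compact subanalytic open set $V$.
These facts are proved in \cite{KS01} and recalled in \cite[\S\:2]{KS03}.

\begin{proof}[Proof of Theorem \ref{mainB}]
Take $N$ from Proposition \ref{keyprop}, so that $(\alpha_XF)|_N$ has micro-support in $\Lambda$.
Constructibility follows as in \cite{IS26}.
Indeed, a complex with micro-support in a closed conic subanalytic isotropic set is weakly $\RR$-constructible \cite[Thm.\:8.4.2]{KS90}, and the stalks are finite-dimensional by assumption.
In particular, the cone $C$ of $u_F|_N$ lies in $\BDC_{\I\RRc}(\I\Bbbk_N)$.

By Proposition \ref{keyprop}, $H^q_Z(C)=0$ for all $q$ and all compact subanalytic $Z\subset N$.
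Let $V$ be a relatively compact subanalytic open subset of $N$.
The exact sequence
$$0\to\Bbbk_V\to\Bbbk_{\overline{V}}\to\Bbbk_{\partial V}\to0$$
gives $\Hom(\Bbbk_V,C[q])=0$ for all $q$.
Suppose that $C\not\simeq0$, and let $r$ be the least integer with $H^rC\not\simeq0$.
Then
$$\Hom(\Bbbk_V,H^rC)\simeq\Hom(\Bbbk_V,C[r])=0$$
for every such $V$.
Thus $H^rC$ is the zero sheaf on the subanalytic site, a contradiction.
Hence $C\simeq0$, that is, $u_F$ is an isomorphism on $N$.
\end{proof}

\begin{thebibliography}{GPS24}

\bibitem[Bj{\"o}93]{Bjo93}
Jan-Erik Bj{\"o}rk,
Analytic $\D$-modules and applications,
Mathematics and its Applications, {\bf 247}, Kluwer, 1993.

\bibitem[DM96]{DM96}
Lou van den Dries, Chris Miller,
Geometric categories and o-minimal structures,
Duke Math. J., {\bf 84}, 497--540, 1996.

\bibitem[GPS24]{GPS24}
Sheel Ganatra, John Pardon, Vivek Shende,
Microlocal Morse theory of wrapped Fukaya categories,
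Ann. of Math., {\bf 199}, 943--1042, 2024.

\bibitem[God58]{God58}
Roger Godement,
Topologie alg\'ebrique et th\'eorie des faisceaux,
Hermann, 1958.

\bibitem[IS26]{IS26}
Yohei Ito, Ryosuke Sakamoto,
Regularity criteria for ind-sheaves,
arXiv:2611.34231, 2026.

\bibitem[KK81]{KK81}
Masaki Kashiwara, Takahiro Kawai,
On holonomic systems of microdifferential equations III: systems with regular singularities,
Publ. Res. Inst. Math. Sci., {\bf 17}, 813--979, 1981.

\bibitem[KS90]{KS90}
Masaki Kashiwara, Pierre Schapira,
Sheaves on manifolds,
Grundlehren der Mathematischen Wissenschaften, {\bf 292}, Springer-Verlag, 1990.

\bibitem[KS96]{KS96}
Masaki Kashiwara, Pierre Schapira,
Moderate and formal cohomology associated with constructible sheaves,
M\'em. Soc. Math. France, {\bf 64}, 1996.

\bibitem[KS01]{KS01}
Masaki Kashiwara, Pierre Schapira,
Ind-sheaves,
Ast\'erisque, {\bf 271}, 2001.

\bibitem[KS03]{KS03}
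Masaki Kashiwara, Pierre Schapira,
Microlocal study of ind-sheaves I: micro-support and regularity,
Ast\'erisque, {\bf 284}, 143--164, 2003.

\bibitem[Mar07]{Mar07}
Ana Rita Martins,
Temperate holomorphic solutions and regularity of holonomic $\D$-modules on curves,
Rend. Semin. Mat. Univ. Padova, {\bf 118}, 35--48, 2007.

\bibitem[Ser55]{Ser55}
Jean-Pierre Serre,
Un th\'eor\`eme de dualit\'e,
Comment. Math. Helv., {\bf 29}, 9--26, 1955.

\end{thebibliography}
\end{document}
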